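\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand\inner[1]{\langle {#1} \rangle}
\newcommand\Def[1]{\textbf{#1}}
\newcommand\1{\mathbf{1}}
\newcommand\Triang{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\lpk}{\operatorname{lpk}}
\newcommand{\Cr}{\Diamond}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Reflexive Polytopes Invariant under Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

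\begin{abstract}
A finite reflection group is essential if it fixes only the origin. For the
group of sign changes of $\Z^d$, Kohl, Olsen, and Sanyal matched the invariant
reflexive polytopes with perfect graphs. We extend their theorem to all
essential reflection groups. For irreducible groups we list the invariant
reflexive polytopes in every lattice. For an arbitrary group and a lattice
that splits along its irreducible components, such as the root or the weight
lattice, the invariant reflexive polytopes are classified by perfect graphs
with vertex labels from this list. Their $h^*$-vectors are unimodal, although
unimodular triangulations need not exist. If the lattice is not required to
split, then every lattice polytope occurs as a face, yet there are only
$2^{O(d^2\log d)}$ invariant reflexive polytopes in dimension $d$.
\end{abstract}

\maketitle

\section{Introduction}

A polytope with the origin in its interior is \Def{reflexive} if its vertices
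lie in a given lattice and those of its polar lie in the dual lattice. The
notion goes back to Batyrev's work on mirror symmetry~\cite{Batyrev}. Complete
lists exist only up to dimension four~\cite{KS}, and in higher dimensions one
looks for classes with enough structure to be described.

Symmetry is one source of such structure. A polytope in $\R^d$ is
\Def{unconditional} if all sign changes of the coordinates preserve it. Kohl,
Olsen, and Sanyal~\cite[Thms.~4.6 and~4.9]{KOS} proved that the unconditional
polytopes that are reflexive for $\Z^d$ are in bijection with the perfect
graphs on $d$ vertices. They gave a similar description of locally
anti-blocking reflexive polytopes and showed that these have unimodal
$h^*$-vectors~\cite[Thm.~3.4]{KOS}. Both classes were studied further
in~\cite{OT,MMOT}. For other reflection groups, the classifications known to
us assume some form of transitivity. Montagard and Ressayre~\cite{MRes}
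determined the regular lattice polytopes. Montagard and Rittatore~\cite{MRit},
extending work of Voskresenskij and Klyachko~\cite{VK}, determined the
reflexive polytopes in the root lattice whose vertices form one orbit of an
irreducible Weyl group. Delcroix and Hultgren~\cite{DH} applied reflexive
orbit polytopes to the SYZ conjecture and listed them in dimension three. Our
aim is to carry the theorem of~\cite{KOS} over to every reflection group that
fixes only the origin, with no assumption on the number of orbits.\\

Section~\ref{sec:background} collects what we need about lattice polytopes,
perfect graphs, and reflection groups. In Section~\ref{sec:local} we define
locally invariant polytopes, which generalize locally anti-blocking ones, and
reduce their study to that of invariant polytopes.

Section~\ref{sec:blocks} treats irreducible groups.
Theorem~\ref{thm:blocks} lists all invariant reflexive polytopes, for all
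lattices. We call them blocks.

Section~\ref{sec:graphs} contains the main results. Suppose that the lattice
is the direct sum of its intersections with the irreducible components of the
group. Theorem~\ref{thm:main} states that the invariant reflexive polytopes
are exactly those obtained by substituting blocks into the vertices of a
perfect graph, and it gives the corresponding description of locally invariant
polytopes. By Theorem~\ref{thm:unique}, the labeled graph, suitably
normalized, is a complete invariant for unimodular equivalence. The theorems
of~\cite{KOS} are the case in which every block is a segment.

In Section~\ref{sec:hstar} we prove that all these polytopes have unimodal
$h^*$-vectors (Theorem~\ref{thm:unimodal}). Some of them have no unimodular
triangulation, so the argument of~\cite{KOS} does not apply. We show instead
that substitution into a perfect graph preserves unimodality for arbitrary
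reflexive polytopes.

Section~\ref{sec:nonsplit} shows that the hypothesis on the lattice cannot be
dropped. Without it, every lattice polytope is a face of an invariant
reflexive polytope (Theorem~\ref{thm:universal}). We nevertheless determine
the logarithm of the number of invariant reflexive $d$-polytopes up to a
factor $O(\log d)$ (Theorem~\ref{thm:count}). Section~\ref{sec:conclude}
records what remains open.

\section{Background}\label{sec:background}

Let $V$ be a Euclidean space of dimension $d$, let $M \subset V$ be a lattice
of full rank, and let $N$ be the dual lattice. A polytope $P \subset V$ with
$0$ in its interior has the \Def{polar}
$P^* = \{ y : \inner{x,y} \le 1 \text{ for all } x \in P\}$ and the
\Def{gauge}
\[
    \|x\|_P \ \coloneqq \ \min\{\lambda \ge 0 : x \in \lambda P\}
    \ = \ \max_{y \in P^*} \inner{x,y} \, .
\]
It is reflexive for $M$ if $P$ has vertices in $M$ and $P^*$ has vertices in
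$N$. The polar is always considered with the lattice $N$. Two reflexive
polytopes are \Def{unimodularly equivalent} if an isomorphism of their
lattices takes one to the other. The gauge of a reflexive polytope is integral
on $M$, and its \Def{$h^*$-polynomial} is therefore given by
\begin{equation}\label{eqn:hstar}
    \sum_{x \in M} t^{\|x\|_P} \ = \ \frac{h^*(P;t)}{(1-t)^d} \, .
\end{equation}
Its coefficients form the \Def{$h^*$-vector}. They are nonnegative and satisfy
$h^*_i = h^*_{d-i}$, but in general they are not unimodal~\cite{MP}.

A lattice polytope is \Def{compressed} if it has lattice width one with
respect to each of its facets. Unit cubes and hypersimplices are examples. We
refer to~\cite{HPPS} for regular subdivisions and for the first part of the
next theorem. The second part is~\cite[Thm.~1]{BR}.

\begin{theorem}\label{thm:triang}
    A lattice polytope with a regular subdivision into compressed polytopes
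    has a regular unimodular triangulation. A reflexive polytope with a
    regular unimodular triangulation has a unimodal $h^*$-vector.
\end{theorem}

Suppose that heights $\eta$ induce a unimodular triangulation of a reflexive
polytope $P$, and let $\Triang$ be its restriction to the boundary. The
maximal simplices of $\Triang$ span cones generated by bases of $M$. For small
$\varepsilon > 0$, these cones are the domains of linearity of a convex
function $\varphi$ with $\varphi(v) = 1 + \varepsilon\eta(v)$ at the vertices
$v$ of $\Triang$. Hence $\Triang$ is isomorphic to the boundary of the
simplicial polytope $\{\varphi \le 1\}$. The link of any face
$\sigma \in \Triang$ is then the boundary of a simplicial polytope as well. By
Stanley's theorem~\cite{Stanley}, its $h$-polynomial $h(\lk\sigma;t)$ is
symmetric and unimodal of degree $d - |\sigma|$.

For a graph $G$ on $[m]$, let $P_G \subset \R^m$ be the convex hull of the
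characteristic vectors $\1_S$ of its stable sets, and let $\overline G$ be its
complement. The graph is \Def{perfect} if chromatic number and clique number
agree on all induced subgraphs.

\begin{theorem}[\cite{Lovasz,Chvatal}]\label{thm:lovasz}
    A graph $G$ is perfect if and only if
    \[
        P_G \ = \ \Big\{ a \in \R^m_{\ge 0} : \sum_{i \in K} a_i \le 1
        \text{ for all cliques } K \Big\} \, .
    \]
    Perfect graphs are closed under complementation and under substituting a
    perfect graph for a vertex.
\end{theorem}

In particular, $P_G$ is compressed when $G$ is perfect.

Our reference for reflection groups, including the numbering of fundamental
weights, is~\cite{Bourbaki}. Throughout, $W$ is a finite group generated by
orthogonal reflections of $V$. We assume that $W$ preserves $M$ and is
\Def{essential}, that is, it fixes no nonzero vector. There are decompositions
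$V = V_1 \oplus \dots \oplus V_m$ and $W = W_1 \times \dots \times W_m$, where
the $V_i$ are mutually orthogonal and $W_i$ is an irreducible reflection group
on $V_i$. The \Def{support} $\supp x$ of $x = (x_1,\dots,x_m)$ is the set of
all $i$ with $x_i \ne 0$.

Let $\Phi$ be the set of primitive vectors of $M$ that are normal to a mirror
of $W$. For $\alpha \in \Phi$ and $x \in M$, the vector
$x - s_\alpha x = \inner{x,\alpha^\vee}\alpha$ lies in $M$, so
$\inner{x,\alpha^\vee} \in \Z$. Thus $\Phi$ is a root system with Weyl group
$W$, and
\[
    \Z\Phi \ \subseteq \ M \ \subseteq \ \Lambda \, ,
\]
where $\Lambda$ is the weight lattice. The mirrors cut $V$ into closed
\Def{chambers}. Each chamber $C$ meets every orbit exactly once. Once $C$ is
fixed, its points are called \Def{dominant}. For dominant $x,y$ we have
$\inner{wx,y} \le \inner{x,y}$ for all $w \in W$, and $\inner{x_i,y_i} > 0$
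whenever $x_i$ and $y_i$ are both nonzero.

\begin{definition}
    The lattice $M$ is \Def{split} if $M = M_1 \oplus \dots \oplus M_m$, where
    $M_i \coloneqq M \cap V_i$.
\end{definition}

Root lattices and weight lattices are split, and so is the dual of a split
lattice. If $W$ is irreducible, then every invariant lattice is split.

\section{Invariant and locally invariant polytopes}\label{sec:local}

Let $P \subset V$ be a polytope with $0$ in its interior. For a chamber $C$
put
\[
    P_C \ \coloneqq \ \bigcup_{w \in W} w(P \cap C) \, ,
\]
so that $P_C \cap C = P \cap C$. We call $P$ \Def{locally $W$-invariant} if
$P_C$ is convex for every chamber $C$. Invariant polytopes have this property.
For the group of sign changes, it says that $P$ is locally anti-blocking in
the sense of~\cite{KOS}. In that case the formula below is due to Ohsugi and
Tsuchiya~\cite{OT}.

\begin{proposition}\label{prop:local}
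    A locally $W$-invariant polytope $P$ is reflexive if and only if $P_C$ is
    reflexive for every chamber $C$. If so, then
    \[
        h^*(P;t) \ = \ \frac{1}{|W|} \sum_C h^*(P_C;t) \, .
    \]
\end{proposition}
\begin{proof}
    Let $y$ be an interior point of $C$ and let $x$ maximize $\inner{\cdot,y}$
    on $P$. We claim that $x \in C$. Choose a chamber $C' \ni x$ that is
    separated from $C$ by as few mirrors as possible. If $C' \neq C$, then
    some simple root $\alpha$ of $C'$ has $\inner{\alpha,y} < 0$. Moreover
    $\inner{x,\alpha} > 0$, since otherwise $s_\alpha C'$ would be a better
    choice. Distinct simple roots have nonpositive inner product, so
    $x - \varepsilon\alpha \in C'$ for small $\varepsilon > 0$. This point
    lies on the segment $[x, s_\alpha x] \subseteq P_{C'}$ and hence in $P$,
    contradicting the maximality of $x$.

    The claim also applies to $P_C$. Thus $\inner{\cdot,y}$ has the same
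    maximizers on $P$ and on $P_C$. Every vertex of a polytope is the unique
    maximizer for some $y$ that lies on no mirror. Hence each vertex of $P$ is
    a vertex of some $P_C$, and each vertex of $P_C$ is in the orbit of a
    vertex of $P$. So $P$ is a lattice polytope if and only if all $P_C$ are.
    By continuity we also get $P^* \cap C = (P_C)^* \cap C$. Therefore $P^*$
    is locally invariant with $(P^*)_C = (P_C)^*$, and the first statement
    follows.

    The number of chambers containing a point $x$ is the order of its
    stabilizer. Hence, for every integer $k \ge 0$,
    \[
        \sum_C |kP_C \cap M| \ = \ \sum_C \ \sum_{x \in kP \cap C \cap M} |Wx|
        \ = \ |W| \cdot |kP \cap M| \, . \qedhere
    \]
\end{proof}

The classification rests on the following observation, which holds for every
invariant lattice.

\begin{lemma}\label{lem:pairing}
    Let $P$ be $W$-invariant and reflexive, and let $x \in P \cap M$ and
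    $y \in P^* \cap N$ be dominant. Then $\inner{x,y} = 1$ if the supports of
    $x$ and $y$ meet, and $\inner{x,y} = 0$ otherwise. If $M$ is split, then
    the supports have at most one element in common.
\end{lemma}
\begin{proof}
    The number $\inner{x,y} = \sum_i \inner{x_i,y_i}$ is an integer and is at
    most $1$. The summands indexed by $\supp x \cap \supp y$ are positive and
    the others vanish. If $M$ is split, then each summand is an integer.
\end{proof}

\section{Irreducible reflection groups}\label{sec:blocks}

A \Def{block} is a reflexive polytope that is preserved, together with its
lattice, by an irreducible reflection group. We need some notation to list the
blocks.

In type $A_{n-1}$, $n \ge 2$, we take $V = \{x \in \R^n : \sum x_i = 0\}$. The
fundamental weight $\omega_i$ is the projection of $e_1 + \dots + e_i$ to $V$,
and $\theta = \omega_1 + \omega_{n-1}$ is the highest root. Let $\Delta$ be
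the simplex $\conv(W\omega_1)$. The lattices between $\Z\Phi$ and $\Lambda$
are $\Lambda_k \coloneqq \Z\Phi + \Z k\omega_1$ for $k \mid n$, and the dual
of $\Lambda_k$ is $\Lambda_{n/k}$.

In type $D_n$, $n \ge 4$, we take $V = \R^n$. The fundamental weights are
$\omega_i = e_1 + \dots + e_i$ for $i \le n-2$ and
$\omega_\pm = \frac12(1,\dots,1,\pm1)$. The root lattice consists of the
integer vectors with even sum, and $\Lambda = \Z^n + \Z\omega_+$. We write
$\Cr_n = \conv(\pm e_1,\dots,\pm e_n)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|}
\hline
 & type & $P$ & $M$ & $P^*$ \\ \hline
1 & $A_{n-1}$, $k \mid n$ & $k\Delta$ & $\Lambda_k$ & $-\frac nk \Delta$ \\
2 & $A_{n-1}$ & $\conv(\Delta \cup -\Delta)$ & $\Lambda$ & $[-1,1]^n \cap V$ \\
3 & $A_{n-1}$, $n$ even & $[-\frac12,\frac12]^n \cap V$ & $\Lambda_{n/2}$
  & $2\conv(\Delta \cup -\Delta)$ \\
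4 & $B_n$, $n \ge 2$ & $\Cr_n$ & $\Z^n$ & $[-1,1]^n$ \\
5 & $D_n$, $n$ even & $\Cr_n$ & $\Lambda$ & $[-1,1]^n$ \\
6 & $D_n$ & $[-\frac12,\frac12]^n$ & $\Lambda$ & $2\Cr_n$ \\
7 & $D_6$ & $\conv(W\omega_+)$ & $\Z\Phi + \Z\omega_+$
  & $\conv(2\Cr_6 \cup W\omega_-)$ \\
8 & $A_{n-1}$, $D_n$, $E_6$ & $\conv(\Phi)$ & $\Z\Phi$
  & $\conv(W\omega : \omega \text{ minuscule})$ \\ \hline
\end{tabular}
\medskip
\caption{The blocks. Some entries coincide in small dimensions.}
\label{table:blocks}
\end{table}

\begin{theorem}\label{thm:blocks}
    Up to unimodular equivalence, the blocks are exactly the polytopes $P$ in
    Table~\ref{table:blocks} and their polars. No reflexive polytope is
    invariant under an irreducible reflection group of type $E_7$ or $E_8$.
\end{theorem}

Most of the entries appear in~\cite{MRes} or~\cite{MRit}. The content of the
theorem is that there are no others.

\begin{proof}
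    The last column of the table records the usual facet descriptions of these
    polytopes; see~\cite{CM} for row~8. The minuscule weights are all
    $\omega_i$ in type $A$, the weights $\omega_1,\omega_\pm$ in type $D$, and
    $\omega_1,\omega_6$ in type $E_6$. In each row the vertices of $P$ lie in
    $M$ and those of $P^*$ lie in $N$, so all entries are blocks.

    Conversely, let $P$ be reflexive and invariant under an irreducible $W$.
    Let $X$ and $Y$ be the sets of dominant vertices of $P$ and $P^*$. Then
    $P = \conv(WX)$ and $P^* = \conv(WY)$, and Lemma~\ref{lem:pairing} gives
    \begin{equation}\label{eqn:one}
        \inner{x,y} \ = \ 1 \qquad \text{for all } x \in X,\ y \in Y.
    \end{equation}
    If $W$ has type $B_2$, we may take $M = \Z^2$. Then~\eqref{eqn:one} forces
    $X, Y \subseteq \{(1,0),(1,1)\}$, and we are in row~4. Every other group
    that is not simply laced contains an irreducible simply laced reflection
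    group of the same rank: $B_n \supset D_n$ for $n \ge 3$, where
    $D_3 = A_3$, as well as $F_4 \supset D_4$ and $G_2 \supset A_2$. So we may
    assume that $W$ has type $A$, $D$, or $E$ and that the roots have squared
    length $2$. Both $M$ and $N$ then lie between $\Z\Phi$ and $\Lambda$. The
    elements of $X$ and $Y$ are nonempty sums of fundamental weights, and we
    are free to exchange $P$ and $P^*$.

    \smallskip\noindent\emph{Type $E$.} The numbers
    $\inner{\omega_i,\omega_j}$ are the entries of the inverse Cartan matrix.
    For $E_8$ they are at least $2$, which contradicts~\eqref{eqn:one}. For
    $E_7$ they exceed $1$ except for $\inner{\omega_1,\omega_7} = 1$, so we
    may assume $X = \{\omega_1\}$ and $Y = \{\omega_7\}$. The dominant point
    $z = \frac23\omega_2$ has $\inner{z,\omega_7} = 1$ and thus lies in $P$.
    But $\inner{z,\omega_2} = \frac73$, whereas the maximum of
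    $\inner{\cdot,\omega_2}$ on $P$ is $\inner{\omega_1,\omega_2} = 2$. For
    $E_6$ all entries are at least $\frac23$, and the only ones equal to $1$
    are $\inner{\omega_2,\omega_1}$ and $\inner{\omega_2,\omega_6}$. So we may
    assume $X = \{\omega_2\}$, which means $P = \conv(\Phi)$. As $N$ contains
    $\omega_1$ or $\omega_6$, we have $N = \Lambda$. This is row~8.

    \smallskip\noindent\emph{Type $D_n$.} For $i,j \le n-2$ we have
    \[
        \inner{\omega_i,\omega_j} = \min(i,j), \quad
        \inner{\omega_i,\omega_\pm} = \tfrac i2, \quad
        \inner{\omega_\pm,\omega_\pm} = \tfrac n4, \quad
        \inner{\omega_+,\omega_-} = \tfrac{n-2}4 \, .
    \]
    A nonzero dominant weight that is not minuscule is either some $\omega_i$
    with $2 \le i \le n-2$ or a sum of at least two fundamental weights. Any
    two such weights have inner product at least $2$. We may therefore assume
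    $X \subseteq \{\omega_1,\omega_+,\omega_-\}$.

    If $X = \{\omega_1\}$, then $P = \Cr_n$ and $M$ is $\Z^n$ or $\Lambda$. In
    the second case $(1,\dots,1) \in N$ forces $n$ to be even. These are
    rows~4 and~5. If $X$ contains both $\omega_+$ and $\omega_-$, then
    $M = \Lambda$ and we obtain row~6 or the polar of row~8. For $n = 4$ the
    diagram automorphisms permute the three minuscule weights arbitrarily, so
    there are no further cases.

    It remains to consider $n \ge 5$ with, say, $\omega_+ \in X$ and
    $\omega_- \notin X$. Then $P$ is not invariant under changing the sign of
    the last coordinate, and neither is $P^*$. So some $y \in Y$ has
    $\omega_+$ or $\omega_-$ as a summand. Now $\inner{\omega_+,y} = 1$ is
    only possible for $n = 6$ and $y = \omega_-$. It follows that
    $\omega_1 \notin X$ and $M \ne \Lambda$, which gives row~7.

    \smallskip\noindent\emph{Type $A_{n-1}$.} Let $M = \Lambda_k$ and
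    $N = \Lambda_l$ with $kl = n$. For a dominant weight
    $x = \sum_{i \in I} \omega_i$, where $I$ is a multiset, put
    \[
        |x|_+ \coloneqq \sum_{i \in I} i \qquad\text{and}\qquad
        |x|_- \coloneqq \sum_{i \in I} (n-i) \, .
    \]
    Then $x$ lies in $|x|_+\Delta$ and in $-|x|_-\Delta$. If $x \in \Lambda_k$,
    then $k$ divides both numbers. We claim that every pair $x \in X$,
    $y = \sum_{j \in J}\omega_j \in Y$ satisfies one of the following:
    \begin{enumerate}[\rm (a)]
        \item one of $x,y$ is $\theta$ and the other is a fundamental weight;
        \item $|x|_+ = k$ and $|y|_- = l$;
        \item $|x|_- = k$ and $|y|_+ = l$.
    \end{enumerate}
    Recall that $n\inner{\omega_i,\omega_j} = i(n-j)$ for $i \le j$. If
    $\max I \le \min J$, then~\eqref{eqn:one} reads $|x|_+|y|_- = n$, and (b)
    follows by divisibility. Likewise $\max J \le \min I$ gives (c). Otherwise,
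    after possibly exchanging $x$ and $y$, there are $i \le j < i'$ with
    $i,i' \in I$ and $j \in J$. Then
    \[
        n \ = \ n\inner{x,y} \ \ge \ i(n-j) + j(n-i') \ \ge \ n \, ,
    \]
    and equality forces $x = \theta$ and $y = \omega_j$. This proves the
    claim. Note that replacing $P$ by $-P$ exchanges (b) and (c).

    Suppose first that there are $x \in X$ and $y \in Y$ neither of which is
    fundamental. We may assume that they satisfy (b), so that
    $2 \le k,l < n$. Then $x \neq \theta$, because $|\theta|_+ = n$, and
    $|x|_- \ge 2n - k > k$. Hence $(x,y')$ satisfies (b) for all $y' \in Y$,
    and $P^* \subseteq -l\Delta$. In the same way $P \subseteq k\Delta$. These
    two simplices are polar to each other, so $P = k\Delta$.

    We may now assume that $X$ consists of fundamental weights. If
    $Y = \{\theta\}$, then $P^* = \conv(\Phi)$ and $\omega_1 \in X$, so $P$ is
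    the polar of row~8. Otherwise the claim, applied to some $y \ne \theta$,
    gives $X \subseteq \{\omega_k,\omega_{n-k}\}$. Replacing $P$ by $-P$ if
    necessary, we have $\omega_k \in X$, and $k \le n/2$ since $k$ is a proper
    divisor of $n$. The case $k = 1$ gives row~1 or~2, and $k = n/2$ gives
    row~3. Suppose that $1 < k < n/2$. The maximum of $\inner{\cdot,\omega_1}$
    on $P$ is $(n-k)/n$. It is attained at the projections of all $\1_S$ with
    $|S| = k$ and $1 \in S$, and these span a face of dimension $n-2$. So
    $\frac{n}{n-k}\omega_1$ is a vertex of $P^*$. This is not a weight, since
    $1 < \frac{n}{n-k} < 2$.
\end{proof}

\section{Invariant reflexive polytopes and perfect graphs}\label{sec:graphs}

For $i \in [m]$, let $P_i \subset V_i$ be a polytope with $0$ in its interior.
We view $V_i$ as a subspace of $V = V_1 \oplus \dots \oplus V_m$.

\begin{definition}
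    For a graph $G$ on $[m]$, the \Def{$G$-sum} of $P_1,\dots,P_m$ is
    \[
        G[P_1,\dots,P_m] \ \coloneqq \ \conv \bigcup_{S \text{ stable}} \
        \prod_{i \in S} P_i \, .
    \]
    If $P_i$ comes with a lattice $M_i$, the $G$-sum is given the lattice
    $M_1 \oplus \dots \oplus M_m$.
\end{definition}

Edgeless graphs give products and complete graphs give free sums. If all $P_i$
equal $[-1,1]$, we recover the unconditional polytope attached to $G$
in~\cite{KOS}. The construction is an instance of the familiar sum of normed
spaces along an unconditional norm. Indeed, with
$\nu(x) \coloneqq (\|x_1\|_{P_1},\dots,\|x_m\|_{P_m})$ we have
\begin{equation}\label{eqn:Gsum}
    G[P_1,\dots,P_m] \ = \ \{ x \in V : \nu(x) \in P_G \} \, .
\end{equation}
The right-hand side is convex because $P_G$ is down-closed in $\R^m_{\ge0}$,
and it contains the products in the definition. Conversely, a convex
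combination $\nu(x) = \sum_S \lambda_S \1_S$ with all $\lambda_S > 0$ yields
$x = \sum_S \lambda_S \sum_{i \in S} x_i/\|x_i\|_{P_i}$.

\begin{lemma}\label{lem:polar}
    We have $\overline G[P_1^*,\dots,P_m^*] \subseteq G[P_1,\dots,P_m]^*$,
    with equality if and only if $G$ is perfect. In particular, if $G$ is
    perfect and all $P_i$ are reflexive, then $G[P_1,\dots,P_m]$ is reflexive.
\end{lemma}
\begin{proof}
    For $y \in V$ put $b_i = \|y_i\|_{P_i^*}$. By~\eqref{eqn:Gsum}, the point
    $y$ lies in the left-hand side if and only if $b \in P_{\overline G}$. It
    lies in the right-hand side if and only if $\sum_{i \in S} b_i \le 1$ for
    all cliques $S$ of $\overline G$. Every $b \in \R^m_{\ge0}$ arises from
    some $y$, so the lemma follows from Theorem~\ref{thm:lovasz}.
\end{proof}

\begin{theorem}\label{thm:main}
    Let $W = W_1 \times \dots \times W_m$ be an essential reflection group and
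    $M$ a split invariant lattice. A locally $W$-invariant polytope $P$ is
    reflexive if and only if for every chamber $C$ there are a perfect graph
    $G$ on $[m]$ and $W_i$-invariant polytopes $P_i \subset V_i$, reflexive
    for $M_i$, such that
    \[
        P \cap C \ = \ G[P_1,\dots,P_m] \cap C \, .
    \]
    In particular, the $W$-invariant reflexive polytopes are exactly the sums
    $G[P_1,\dots,P_m]$ of this kind. Each $P_i$ is one of the blocks listed in
    Theorem~\ref{thm:blocks}.
\end{theorem}
\begin{proof}
    By Proposition~\ref{prop:local} it is enough to treat invariant polytopes.
    The sums in the statement are invariant, and they are reflexive by
    Lemma~\ref{lem:polar}.

    Let $P$ be invariant and reflexive. The orthogonal projection $\pi_i$ onto
    $V_i$ is the average of the elements of $\prod_{j \ne i} W_j$. Hence
    $P_i \coloneqq \pi_i(P)$ equals $P \cap V_i$, and its polar in $V_i$ is
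    $\pi_i(P^*)$. Since $M$ and $N$ are split, $P_i$ is reflexive for $M_i$.

    Let $G$ be the graph in which $i \ne j$ are adjacent if both lie in the
    support of some vertex of $P^*$. Supports are constant on orbits. So by
    Lemma~\ref{lem:pairing}, the support of every vertex of $P$ is stable in
    $G$, which shows $P \subseteq G[P_1,\dots,P_m]$. The support of every
    vertex of $P^*$ is a clique. Therefore
    \[
        P^* \ \subseteq \ \overline G[P_1^*,\dots,P_m^*] \ \subseteq \
        G[P_1,\dots,P_m]^* \ \subseteq \ P^* \, .
    \]
    Equality holds throughout. Thus $P = G[P_1,\dots,P_m]$, and $G$ is perfect
    by Lemma~\ref{lem:polar}.
\end{proof}

One polytope can be invariant under several groups, and this leads to
different presentations. The \Def{standard} cube $[-1,1]^n$ and cross-polytope
$\Cr_n$, with lattice $\Z^n$, are blocks, but they are also sums of $n$
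segments. An \Def{atom} is a block that is not equivalent to a standard cube
or cross-polytope of dimension at least two. Polars of atoms are atoms.
Substituting stable sets and cliques for vertices of $G$, we can write every
invariant polytope of Theorem~\ref{thm:main} as a sum of atoms along a perfect
graph. This removes all ambiguity.

\begin{theorem}\label{thm:unique}
    Let $G,H$ be perfect graphs and let $P_1,\dots,P_m$ and $Q_1,\dots,Q_r$ be
    atoms. Then $G[P_1,\dots,P_m]$ and $H[Q_1,\dots,Q_r]$ are unimodularly
    equivalent if and only if there is an isomorphism $f : G \to H$ such that
    $P_i$ is unimodularly equivalent to $Q_{f(i)}$ for all $i$.
\end{theorem}
\begin{proof}
    Sufficiency is clear. Let $P = G[P_1,\dots,P_m]$. We have
    $P_i = P \cap V_i$, and $i \neq j$ are nonadjacent exactly when
    $P_i \times P_j \subseteq P$. So it suffices to recover the set of
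    subspaces $V_i$ from $P$ and $M$.

    Let $W_i$ be an irreducible reflection group preserving $P_i$ and $M_i$.
    Choose an inner product that is invariant under the finite group of all
    linear symmetries of $(P,M)$, and let $W'$ be generated by all reflections
    in this group. It contains $W = \prod_i W_i$. The $V_i$ are pairwise
    nonisomorphic irreducible $W$-modules. Hence they are mutually orthogonal,
    and every irreducible component $U$ of $W'$ is a sum of some of them. We
    claim that if $U$ contains more than one $V_i$, then $P \cap U$ is a
    standard cube or cross-polytope and the $V_i \subset U$ are its axes. If
    instead $U = V_i$, then $P \cap U$ is an atom. The two cases are mutually
    exclusive, so the claim determines all $V_i$.

    The polytope $P \cap U$ is the sum along an induced subgraph of $G$, so we
    may assume $U = V$ and $m \ge 2$. By the theorem of Eichler and
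    Kneser~\cite{Kneser}, $M$ is in a unique way an orthogonal sum of
    orthogonally indecomposable sublattices. This decomposition refines
    $\bigoplus M_i$, and the irreducible group $W'$ permutes its summands
    transitively. A reflection that moves a summand fixes no nonzero vector in
    its span, so the summands have rank one. After rescaling, $M = \Z^d$ and
    the $V_i$ are coordinate subspaces. The action of $W'$ on the axes is
    transitive and generated by transpositions. It is thus that of the full
    symmetric group.

    The projection onto $V_1 \ne V$ maps each of $P$ and $P^*$ into itself. By
    conjugating with $W'$ and composing, we see that the same holds for the
    projection onto any axis. It follows that all $\pm e_a$ lie in $P$ and in
    $P^*$. Passing to the polar if necessary, we may assume that $1$ and $2$
    are nonadjacent in $G$. Then $\pm e_a \pm e_b \in P$ for $e_a \in V_1$ and
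    $e_b \in V_2$, and by symmetry for all $a \ne b$. The only nonzero lattice
    points of $P^*$ are therefore the $\pm e_a$, and $P = [-1,1]^d$. Each atom
    $P \cap V_i$ is now a standard cube and hence a segment.
\end{proof}

For example, the atoms of dimension at most three are the segment, two
triangles, the hexagon, three tetrahedra, one cube, one octahedron, the
cuboctahedron, and the rhombic dodecahedron. So there are $1$, $5$, and $17$
invariant reflexive polytopes with split lattice in dimensions $1$, $2$, and
$3$.

\section{Triangulations and unimodality}\label{sec:hstar}

The triangulations of unconditional reflexive polytopes in~\cite{KOS} have the
following counterpart.

\begin{proposition}\label{prop:triang}
    Let $G$ be perfect and let $P_1,\dots,P_m$ be reflexive polytopes with
    regular unimodular triangulations. Then $P = G[P_1,\dots,P_m]$ has a
    regular unimodular triangulation.
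\end{proposition}
\begin{proof}
    Let $\varphi_i$ be the convex function attached in
    Section~\ref{sec:background} to the boundary triangulation of $P_i$. The
    domains of linearity of $\sum_i \varphi_i(x_i)$ on $P$ are the cells
    $P \cap (\tau_1 \times \dots \times \tau_m)$, where $\tau_i$ is the cone
    over a maximal boundary simplex of $P_i$. The vertices of these simplices
    form a basis of $M$, and on $\tau_i$ the gauge of $P_i$ is the sum of the
    corresponding coordinates. By~\eqref{eqn:Gsum} and
    Theorem~\ref{thm:lovasz}, the cell is $P_{G'}$ in this basis, where $G'$
    arises from $G$ by substituting a clique of size $\dim P_i$ for each
    vertex $i$. Since $G'$ is perfect, the cells are compressed lattice
    polytopes, and Theorem~\ref{thm:triang} applies.
\end{proof}

This does not cover all sums of blocks. The lattice points of the
cross-polytope in row~5 do not generate its lattice, so it has no unimodular
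triangulation. The next result needs no triangulations of the summands. Its
proof replaces them by triangulated polytopes whose lattices are shifted by
half-integral vectors, and then uses a box decomposition in the manner of
Betke and McMullen~\cite{BM}; see also~\cite{MP}.

\begin{theorem}\label{thm:transfer}
    Let $G$ be perfect and let $P_1,\dots,P_m$ be reflexive polytopes with
    unimodal $h^*$-vectors. Then $P = G[P_1,\dots,P_m]$ has a unimodal
    $h^*$-vector.
\end{theorem}
\begin{proof}
    Let $d_i = \dim P_i$ and $d = \sum_i d_i$. Given polynomials
    $f_1,\dots,f_m$, write $f_i(t)/(1-t)^{d_i} = \sum_{a \ge 0} u_i(a)t^a$ and
    define
    \[
        \Psi(f_1,\dots,f_m) \ \coloneqq \ (1-t)^d \sum_{a \in \Z^m_{\ge0}}
        u_1(a_1) \cdots u_m(a_m)\, t^{\mu(a)} \, ,
    \]
    where $\mu(a)$ is the maximum of $\sum_{i \in K} a_i$ over the cliques $K$
    of $G$. The map $\Psi$ is multilinear. Since $\|x\|_P = \mu(\nu(x))$,
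    equation~\eqref{eqn:hstar} gives
    $h^*(P;t) = \Psi(h^*(P_1;t),\dots,h^*(P_m;t))$. By assumption,
    $h^*(P_i;t)$ is a nonnegative combination of the polynomials
    $t^j + t^{j+1} + \dots + t^{d_i-j}$ with $0 \le j \le d_i/2$. It is
    therefore enough to take $f_i = t^{j_i} + \dots + t^{d_i-j_i}$ and to show
    that $\Psi(f_1,\dots,f_m)$ is nonnegative, symmetric about $d/2$, and
    unimodal.

    Put $r_i = d_i - 2j_i$. Let $R_i \subset \R^{d_i}$ be the free sum of
    $\Cr_{2j_i}$ and the simplex
    $\conv(e_1,\dots,e_{r_i},-e_1-\dots-e_{r_i})$, where a summand of
    dimension zero is omitted. Its facets are simplices whose vertices form
    bases of $\Z^{d_i}$. Let $c_i \in \R^{d_i}$ have entry $\frac12$ in the
    $2j_i$ coordinates of the cross-polytope and $0$ elsewhere. The gauge of a
    free sum is the sum of the gauges, so
    \[
        \sum_{x \in c_i + \Z^{d_i}} t^{\|x\|_{R_i}} \ = \
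        \Big(\frac{2t^{1/2}}{1-t}\Big)^{2j_i} \,
        \frac{1 + t + \dots + t^{r_i}}{(1-t)^{r_i}} \ = \
        \frac{4^{j_i} f_i(t)}{(1-t)^{d_i}} \, .
    \]
    With $R = G[R_1,\dots,R_m]$ and $c = (c_1,\dots,c_m)$ we obtain
    \begin{equation}\label{eqn:shift}
        4^{j_1 + \dots + j_m}\, \Psi(f_1,\dots,f_m) \ = \ (1-t)^d
        \sum_{x \in c + \Z^d} t^{\|x\|_R} \, ,
    \end{equation}
    and all exponents on the right are integers.

    By Proposition~\ref{prop:triang}, $R$ has a regular unimodular
    triangulation. Let $\Triang$ be its restriction to the boundary. For
    $\sigma \in \Triang$, including the empty face, put
    $b_\sigma = \frac12\sum_{v \in \sigma} v$. By unimodularity, every
    $x \in \frac12\Z^d$ has a unique expression $x = b_\sigma + \sum_v n_v v$
    in which the $n_v$ are nonnegative integers and
    $\sigma \cup \{v : n_v > 0\}$ is a face of $\Triang$. Its gauge is
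    $|\sigma|/2 + \sum_v n_v$. Hence the right-hand side of~\eqref{eqn:shift}
    equals
    \[
        \sum_{\sigma \in \Triang, \ b_\sigma \in c + \Z^d}
        t^{|\sigma|/2}\, h(\lk\sigma;t) \, .
    \]
    Here $|\sigma|/2 = \|b_\sigma\|_R$ is an integer. Each summand is
    nonnegative, symmetric about $d/2$, and unimodal, and so is the sum.
\end{proof}

\begin{lemma}\label{lem:blocks}
    Every block has a unimodal $h^*$-vector.
\end{lemma}
\begin{proof}
    We divide the entries of Table~\ref{table:blocks} into four groups.

    (i) If the facets of a reflexive polytope are compressed, then so are the
    pyramids over them with apex $0$, and Theorem~\ref{thm:triang} applies.
    This covers $P$ in rows~2 and~4 and the root polytope of type $A$, because
    there every linear basis of vertices is a lattice basis. It covers $P$ in
    rows~3 and~6 and the polar of the root polytope of type $A$, whose facets
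    are hypersimplices or unit cubes. It also covers row~8 in type $D_n$. Up
    to signed permutations, the facets of $P$ are the hypersimplex
    $\conv(e_i + e_j : i < j)$ and $\conv(e_1 \pm e_j : j \ge 2)$. The latter
    is bounded by the functions $\frac12(x_1 \pm x_2 \pm \dots \pm x_n)$. A
    facet of $P^*$ has the vertices $e_1$, $e_2$, and
    $\frac12(1,1,\pm1,\dots,\pm1)$, and is bounded by the functions
    $y_i \pm y_j$ with $i \le 2 < j$. In both cases the bounding functions are
    integral on the lattice and take only the values $0$ and $1$ on the
    vertices of the facet. Finally, the coordinate hyperplanes cut $P^*$ in
    rows~2 and~4 into hypersimplices and unit cubes, so
    Theorem~\ref{thm:triang} applies to these as well.

    (ii) The simplices in row~1 and the polars in rows~3 and~6 have the form
    $kR$, where $R$ is $\Delta$, $\conv(\Delta \cup -\Delta)$, or $\Cr_n$. In
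    each case the lattice of $kR$ consists of those points of the lattice of
    $R$ whose gauge $\|\cdot\|_R$ is divisible by $k$. By~\eqref{eqn:hstar},
    the $h^*$-vector of $kR$ consists of every $k$-th coefficient of
    $h^*(R;t)(1 + t + \dots + t^{k-1})^{\dim R}$. This polynomial is unimodal,
    being a product of nonnegative symmetric unimodal polynomials; here we use
    (i) and $h^*(\Delta;t) = 1 + t + \dots + t^{n-1}$.

    (iii) In row~5, equation~\eqref{eqn:hstar} gives
    $h^*(P;t) = (1+t)^n + 2^nt^{n/2}$. The $k$-th dilate of $P^*$ has
    $\frac12((2k+1)^n + 1)$ lattice points, so
    $2h^*(P^*;t) = B_n(t) + (1-t)^n$, where $B_n$ is the type-$B$ Eulerian
    polynomial. We have
    \[
        B_n(t) = \sum_{\pi \in \mathfrak S_n}
        (4t)^{\lpk\pi}(1+t)^{n-2\lpk\pi}, \qquad
        (1-t)^n = \sum_i (-1)^i\binom{n/2}{i}(4t)^i(1+t)^{n-2i} \, .
    \]
    The first identity is due to Petersen~\cite{Petersen}. In it, $\lpk\pi$
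    counts the indices $1 \le i < n$ with $\pi_{i-1} < \pi_i > \pi_{i+1}$,
    where $\pi_0 = 0$. A product of $i$ of the $n/2$ transpositions
    $(2j-1,2j)$ has $\lpk\pi = i$. So $h^*(P^*;t)$ is a nonnegative
    combination of the polynomials $t^i(1+t)^{n-2i}$ and hence unimodal.

    (iv) Four polytopes of dimension six remain. The number $n_k$ of lattice
    points of gauge $k$ is the sum of $|Wx|$ over the dominant lattice points
    $x$ with $\max_y \inner{x,y} = k$, where $y$ runs over the dominant
    vertices of the polar. For the root polytope of $E_6$ and $k = 2$, for
    instance, these points are $2\omega_2$, $\omega_1 + \omega_6$, and
    $\omega_4$, with orbits of size $72$, $270$, and $720$. The values
    $n_1,n_2,n_3$ determine the $h^*$-vector by~\eqref{eqn:hstar} and
    symmetry. The results are in Table~\ref{table:six}, and all four vectors
    are unimodal.
\end{proof}

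\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & $(n_1,n_2,n_3)$ & $h^*$-vector \\ \hline
row 7, $P$ & $(32,332,1856)$ & $(1,26,155,324,155,26,1)$ \\ \hline
row 7, $P^*$ & $(104,1808,11832)$ & $(1,98,1199,2524,1199,98,1)$ \\ \hline
row 8, $E_6$, $P$ & $(72,1062,6696)$ & $(1,66,645,1384,645,66,1)$ \\ \hline
row 8, $E_6$, $P^*$ & $(54,828,5202)$ & $(1,48,519,1024,519,48,1)$ \\ \hline
\end{tabular}
\medskip
\caption{The sporadic blocks. The last two lines also occur in the study of
coordination sequences~\cite{CS}.}
\label{table:six}
\end{table}

\begin{theorem}\label{thm:unimodal}
    Let $W$ be an essential reflection group and $M$ a split invariant
    lattice. Then every locally $W$-invariant reflexive polytope $P$ has a
    unimodal $h^*$-vector.
\end{theorem}
\begin{proof}
    By Theorem~\ref{thm:main}, each $P_C$ is a sum of blocks along a perfect
    graph. Lemma~\ref{lem:blocks} and Theorem~\ref{thm:transfer} show that the
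    polynomials $h^*(P_C;t)$ are unimodal, and they are all symmetric about
    $d/2$. By Proposition~\ref{prop:local}, $h^*(P;t)$ is their average.
\end{proof}

\section{Lattices that do not split}\label{sec:nonsplit}

One would like Theorem~\ref{thm:main} to hold for every invariant lattice.
This fails already in dimension three. The unconditional polytope
\[
    \conv\big([-1,1]^3 \cup \{\pm2e_3\}\big) \ = \
    \{ x \in \R^3 : |x_i| \le 1 \text{ and } |x_i| + |x_3| \le 2
    \text{ for } i = 1,2\}
\]
is reflexive for $2\Z^3 + \Z(1,1,1)$ and has ten vertices. The $17$ polytopes
found in Section~\ref{sec:graphs} are tetrahedra, the cuboctahedron and its
polar, and prisms and bipyramids over polygons with $3$, $4$, or $6$ vertices.
None of them has ten vertices.

In higher dimensions there is no restriction at all on the faces. Haase and
Melnikov~\cite{HM} showed that every lattice polytope is a face of a reflexive
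one. The latter can be chosen with an essential reflection group.

\begin{theorem}\label{thm:universal}
    Every lattice polytope $F$ is, up to an affine lattice isomorphism, a face
    of a reflexive polytope that is preserved, together with its lattice, by
    an essential reflection group.
\end{theorem}
\begin{proof}
    After translating $F$ and appending a coordinate, we may assume that
    $F \subset \R^p_{>0}$ and that the coordinate sum is constant on $F$. Let
    $Q$ be the set of points of $\R^p_{\ge0}$ that lie componentwise below a
    point of $F$. It is the convex hull of the coordinate projections of $F$.
    So $Q$ is a lattice polytope, and $F$ is one of its faces. As $Q$ is
    full-dimensional and down-closed, there are an integer $n \ge 2$ and a
    nonnegative integer $q \times p$ matrix $A$ without zero columns such that
    \[
        Q \ = \ \{ a \in \R^p_{\ge0} : Aa \le n\1 \} \, .
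    \]
    We realize $Q$ as a face.

    Let $U$, $\Lambda$, and $\Delta$ be the space, the weight lattice, and the
    simplex of type $A_{n-1}$ from Section~\ref{sec:blocks}. The gauge of
    $\Delta$ is $\|z\| = \max_j \lambda_j(z)$, where
    $\lambda_j(z) = -nz_j$. On $\Lambda$ the linear forms
    $\lambda_1,\dots,\lambda_n$ are integral and congruent modulo $n$. For
    $(x,s) \in U^p \times U^q$ and $k \in [q]$ put
    \[
        g_k(x,s) \ \coloneqq \ \sum_{i=1}^p A_{ki}\|x_i\| + \|s_k\| \, ,
    \]
    and define
    \[
        P \coloneqq \{ (x,s) : g_k(x,s) \le n \text{ for all } k\}, \qquad
        M \coloneqq \{ (x,s) \in \Lambda^{p+q} : n \mid g_k(x,s)
        \text{ for all } k \} \, .
    \]
    Modulo $n$ each $g_k$ is additive on $\Lambda^{p+q}$, so $M$ is a lattice.
    The essential reflection group $\mathfrak S_n^{\,p+q}$ preserves $M$ and
    the polytope $P$. The latter is defined by the inequalities
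    \begin{equation}\label{eqn:facets}
        \frac1n\Big(\sum_{i=1}^p A_{ki}\lambda_{j_i}(x_i) +
        \lambda_{j_0}(s_k)\Big) \ \le \ 1
        \qquad (k \in [q],\ j_0,\dots,j_p \in [n]),
    \end{equation}
    whose left-hand sides are integral on $M$.

    For $a \in Q$ put $b = n\1 - Aa$ and
    $P_a = \prod_i a_i\Delta \times \prod_k b_k\Delta$. Then $P$ is the union
    of the $P_a$. If $a$ is a convex combination of vertices of $Q$, then
    $P_a$ is the corresponding Minkowski combination. So $P$ is the convex
    hull of those $P_a$ for which $a$ is a vertex of $Q$. Their vertices lie
    in $\Lambda^{p+q}$ and satisfy $g_k = n$ for all $k$, so they lie in $M$.
    Thus $P$ is reflexive.

    Consider the face of $P$ on which~\eqref{eqn:facets} is tight for all $k$
    and all $j_0,\dots,j_p \ge 2$. On it, each of $\lambda_2,\dots,\lambda_n$
    equals the gauge at every $x_i$ and $s_k$, which means that these vectors
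    are nonnegative multiples of $\omega_1$. The face is therefore the image
    of $Q$ under the injective affine map
    \[
        a \ \mapsto \ (a_1\omega_1,\dots,a_p\omega_1,
        b_1\omega_1,\dots,b_q\omega_1), \qquad b = n\1 - Aa \, .
    \]
    The image of $a \in \R^p$ lies in $M$ if and only if $a \in \Z^p$.
\end{proof}

Nevertheless, an invariant reflexive polytope carries little more information
than a graph. By Lemma~\ref{lem:pairing} it can be encoded in a single
quadratic polynomial. This device is adapted from the work of Fiorini,
Macchia, and Pashkovich~\cite{FMP} on $2$-level polytopes.

\begin{theorem}\label{thm:count}
    Let $\rho(d)$ be the number of unimodular equivalence classes of reflexive
    $d$-polytopes that are preserved, together with their lattice, by an
    essential reflection group. Then
    \[
        \big(\tfrac14 - o(1)\big)\,d^2 \ \le \ \log_2\rho(d) \ \le \
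        O(d^2\log d) \, .
    \]
\end{theorem}
\begin{proof}
    There are at least $2^{\lfloor d^2/4\rfloor}/d!$ nonisomorphic bipartite
    graphs on $d$ vertices, so the lower bound follows
    from~\cite[Thm.~4.9]{KOS} or Theorem~\ref{thm:unique}.

    There are $2^{O(d)}$ root systems $\Phi$ of rank $d$. The group
    $\Lambda/\Z\Phi$ has order at most $2^d$ and hence at most $2^{d^2}$
    subgroups. So we may fix $\Phi$ and $M$. Let $P$ be invariant and
    reflexive, and let $Y$ be the set of dominant vertices of $P^*$. The
    polynomials
    \[
        q_y(x) \ \coloneqq \ \inner{x,y}\big(\inner{x,y} - 1\big),
        \qquad y \in Y,
    \]
    are nonnegative on $M$. By Lemma~\ref{lem:pairing}, a dominant $x \in M$
    lies in $P$ if and only if all of them vanish at $x$. Choose at most
    $d(d+3)/2$ of the $q_y$ that span the rest, and let $q$ be their sum. The
    dominant lattice points of $P$ are then exactly the dominant zeros of $q$
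    in $M$. Thus $q$ determines $P$.

    In the basis of simple roots $\alpha$, the coefficients of
    $\inner{\cdot,y}$ are the nonnegative integers $\inner{\alpha,y}$. The
    centroid of $P$ is fixed by $W$ and so is the origin. By Minkowski's
    classical bound this gives $-P \subseteq dP$. For each $\alpha$ there is a
    vertex $v$ of $P$ with $\inner{v,\alpha^\vee} \ge 1$, and therefore
    \[
        \inner{\alpha,y} \ \le \ \inner{v,y} - \inner{s_\alpha v,y}
        \ \le \ 1 + d \, .
    \]
    So $q$ has $O(d^2)$ integer coefficients of absolute value $O(d^4)$, and
    there are $2^{O(d^2\log d)}$ such polynomials.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{Unimodality for all lattices}
The proof of Theorem~\ref{thm:unimodal} relies on the classification and says
nothing about lattices that do not split. In that setting we have neither a
proof nor a counterexample.

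\begin{question}
    Does every reflexive polytope with an essential reflection group have a
    unimodal $h^*$-vector?
\end{question}

\subsection{Unconditional polytopes in other lattices}
The polytopes in the proof of Theorem~\ref{thm:universal} are unconditional
when $n = 2$. This case applies to every $0/1$-matrix $A$ for which
$\{a \ge 0 : Aa \le \1\}$ is a polytope with half-integral vertices, for
instance to the vertex-edge incidence matrix of any graph. A classification of
unconditional reflexive polytopes for all lattices would thus have to account
for these matrices, and we do not have one. A more modest problem is to close
the gap in Theorem~\ref{thm:count}.

\begin{question}
    Is $\log\rho(d) = O(d^2)$?
\end{question}

\end{document}
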